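# Weak noise and non-hyperbolic unstable fixed points in the plane: Stretched exponential exit times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time that a planar analytic flow, perturbed by additive noise of size $\varepsilon$, needs to leave an isolated unstable fixed point. On the line, for a non-hyperbolic point, this time is a power of $1/\varepsilon$ that can be found by rescaling. We show that in the plane it can be stretched exponential, although the Freidlin–Wentzell barrier vanishes. For drifts with a non-degenerate quasi-homogeneous principal part, we determine exactly when this happens. There are four cases. In three of them the time is $\exp((V+o(1))\varepsilon^{-\alpha})$, where $\alpha$ depends only on the weights and $V$ is given by the ground state of a Schrödinger operator. In the fourth, $\alpha$ can depend continuously on the coefficients. We also prove that, for every isolated unstable point of a planar analytic field, the time is at most $\exp(o(1/\varepsilon))$. The exponent $1$ in this bound is optimal.

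## 1. Introduction

### 1.1. Noise and non-hyperbolic points: From the line to the plane

Consider the equation

$$dZ_t=b(Z_t)\,dt+\varepsilon\,dW_t, \tag{1.1}$$

where $W$ is a standard Brownian motion and $0$ is an isolated zero of $b$. Let $\tau$ be the exit time from a small neighborhood $D$ of $0$, and set

$$T_\varepsilon:=\sup_{z\in D}\mathbb E_z[\tau].$$

If $0$ is asymptotically stable, $\log T_\varepsilon$ is of order $\varepsilon^{-2}$ [7]. If it is hyperbolic and unstable, the exit takes a time of order $\log(1/\varepsilon)$ [2, 11].

For non-hyperbolic unstable points the usual prescription is to zoom in until noise and nonlinearity balance. In dimension one, Giacomin and Merle [8] proved that this is correct. For a drift that behaves like $x^{d-1}$, the variable $\varepsilon^{2(d-2)/d}\tau$ has a universal limit law, which they analyzed through a Schrödinger operator.

We ask what the time scale is in the plane, where the drift need not be a gradient. Two examples to keep in mind are

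$$b=(x^4-y^2,\;x^3y)\qquad\text{and}\qquad b=(x^5-xy^2,\;-3y^3). \tag{1.2}$$

In both, the positive $x$-axis is an orbit that leaves the origin, and the second is topologically an ordinary saddle. The Freidlin–Wentzell barrier is zero, and rescaling predicts the times $\varepsilon^{-6/7}$ and $\varepsilon^{-1}$. Our results give instead, respectively,

$$\log T_\varepsilon\sim \frac{2^{13/6}}{3}\,\mathrm B\Big(\frac7{12},\frac54\Big)\,\varepsilon^{-1/3}\qquad\text{and}\qquad \log T_\varepsilon\sim V\varepsilon^{-2/7},\quad V>0, \tag{1.3}$$

where $\mathrm B$ is Euler's beta function.

The reason is that the drift points toward the exit only inside the cusp $|y|<x^2$. Near the origin the noise throws the particle out of this cusp, into a region where the drift carries it back. To escape, the noise must keep $y$ unusually small or push $x$ against the drift. Both are expensive, so the noise builds its own barrier.

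We answer two questions raised by these examples.

1. *Which unstable points trap, and for how long?* Theorem 2.2 answers this for drifts with a non-degenerate quasi-homogeneous principal part, the planar counterpart of the power laws of [8].
2. *How strong can the effect be?* Theorem 2.3 shows that $\log T_\varepsilon=o(1/\varepsilon)$ for every analytic unstable point, however degenerate, and that the exponent $1$ cannot be lowered. A gap therefore separates all these points from the Arrhenius order $\varepsilon^{-2}$.

### 1.2. Related work

Power-law bounds on the principal eigenvalue for certain degenerate drifts go back to Devinatz, Ellis and Friedman [6]. Degenerate saddles of gradient systems are treated by Berglund and Gentz [3]. Liu, Lou and Zhou [13] study limits of principal eigenvalues for general planar drifts. That additive noise can stabilize explosive planar flows at infinity is shown in [1, 9], by means of Lyapunov functions adapted to scaling regions. We know of no earlier stretched exponential exit law for an isolated unstable point of an analytic drift.

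Three ideas used below come from elsewhere. Principal eigenvalues serve as effective Hamiltonians in the large deviation theory of averaging [7, Ch. 7]. A balance between small and large Brownian deviations governs the exit from a parabolic domain [12]. Following the curve on which a gradient is smallest, as we do in Section 6.3, is the talweg method of D'Acunto and Kurdyka [5].

## 2. Set-up and main results

### 2.1. Principal part and rescaling

Throughout, $b=(b_1,b_2)$ is real analytic near its isolated zero $0\in\mathbb R^2$, and $L=\frac{\varepsilon^2}2\Delta+b\cdot\nabla$. The set $D$ is any open neighborhood of $0$ inside a small ball that depends only on $b$. The positive constants $C,c_0,c_1,\dots$ do not depend on $\varepsilon$ and may change from line to line.

Fix rational numbers $\nu\ge1$ and $k>0$, and put

$$\Lambda_r(x,y)=(rx,r^\nu y),\qquad b^r=r^{-k}\Lambda_r^{-1}\circ b\circ\Lambda_r.$$

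We say that $b$ has *principal part* $(P,Q)$ if $b^r\to(P,Q)$ as $r\searrow0$. Give $x^iy^j$ the weight $i+\nu j$. Then $P$ and $Q$ are polynomials of weights $k+1$ and $k+\nu$, and the other monomials of $b_1$ and $b_2$ are heavier. The convergence holds with all derivatives on compact sets.

Write $z=\Lambda_r(\cos\theta,\sin\theta)$ and $\|z\|=r$. The flow of $b$ becomes

$$\dot r=r^{k+1}(R(\theta)+o(1)),\qquad\dot\theta=r^k(\Theta(\theta)+o(1)),$$

where, on the unit circle,

$$R=\frac{xP+yQ}{x^2+\nu y^2},\qquad\Theta=\frac{xQ-\nu yP}{x^2+\nu y^2}.$$

A *ray* is a curve $\{\theta=\theta_0\}$ with $\Theta(\theta_0)=0$. It is *outgoing* if $R(\theta_0)>0$ and *incoming* if $R(\theta_0)<0$. It is *attracting* if $\Theta'(\theta_0)<0$ and *repelling* if $\Theta'(\theta_0)>0$. A *cone* around it is a set $\{|\theta-\theta_0|\le\delta\}$.

**Assumption 2.1.** The drift has a principal part with the following properties.

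1. $(P,Q)$ vanishes only at $0$, and the zeros of $\Theta$ are simple.
2. Either there is an outgoing ray, or there is no ray and $\int_0^{2\pi}R/|\Theta|\,d\theta>0$.
3. If $\nu>1$, the monomial of $P$ of highest degree in $y$ is $c\,x^ay^h$, with $c\ne0$ and $a\in\{0,1\}$. When $a=1$, we have $k=\nu h$ and $Q(0,y)=qy^{h+1}$ with $q\neq0$, and we require $c\ne q$.

Condition (2) expresses instability, and (1) and (3) are non-degeneracy conditions.

By *$r$-coordinates* we mean $(\xi,\eta)=\Lambda_r^{-1}z$, with time measured in units of $r^{-k}$. In these coordinates (1.1) has drift $b^r$ and noise intensities

$$\sigma_1(r)=\varepsilon r^{-1-k/2},\qquad \sigma_2(r)=\varepsilon r^{-\nu-k/2}.$$

Two scales matter:

$$s=\varepsilon^{2/(k+2\nu)},\qquad \ell=\varepsilon^{2/(k+\nu+1)}.$$

The first solves $\sigma_2=1$, and the usual scaling argument predicts the exit time $s^{-k}$. The second solves $\sigma_1\sigma_2=1$, and $\ell\ll s$ when $\nu>1$. We set

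$$K:=\sigma_2(\ell)^2=\ell^{1-\nu}=\varepsilon^{-\alpha_0},\qquad \alpha_0:=\frac{2(\nu-1)}{k+\nu+1}.$$

### 2.2. Main results: Classification and sharp asymptotics

Suppose that $\nu>1$ and that $h$ is even. For a sign $\varsigma$, for $\xi\in\mathbb R$ and for $p>0$, define

$$H_\varsigma(\xi,p)=\frac{p^2}2-\inf_{\varphi}\int_{\mathbb R}\Big(\frac12\varphi'(\eta)^2-\varsigma pP(\xi,\eta)\varphi(\eta)^2\Big)d\eta, \tag{2.1}$$

where $\varphi$ runs over the functions in $C_c^\infty(\mathbb R)$ of unit $L^2$ norm. Let

$$p_\varsigma(\xi)=\inf\{p>0:H_\varsigma(\xi,p)>0\}.$$

Call the direction $\varsigma$ *hard* at $\xi$ if $\varsigma c\,\xi^a<0$. In that case the infimum in (2.1) is the ground state energy of the confining operator $-\frac12\partial_\eta^2-\varsigma pP(\xi,\cdot)$. Set

$$V_\pm=\int_{\pm\xi>0}p_\varsigma(\xi)\,d\xi,$$

where $\varsigma$ is the hard direction on that half-line. Finally, call an open half-plane $\{\pm x>0\}$ *blind* if it contains no outgoing ray.

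**Theorem 2.2.** *Let Assumption 2.1 hold. Then $\log T_\varepsilon\asymp\log(1/\varepsilon)$, unless $\nu>1$, $h$ is even, and one of the following cases occurs.*

| Case | Condition | Barrier $V$ |
|---|---|---|
| I | $a=0$, and $\{cx>0\}$ is blind | $V_-+V_+$ |
| II | $a=1$, $c<0$, $q<0$ | the least $V_\pm$ among the sides that are not blind |
| III | $a=1$, $c>0>q$, one side is blind | the $V_\pm$ of the blind side |
| IV | $a=1$, $\nu c>q>0$, at least one side is blind | see (2.3) |

*In cases I–III we have $0<V<\infty$ and*

$$\lim_{\varepsilon\searrow0}\varepsilon^{\alpha_0}\log T_\varepsilon=V. \tag{2.2}$$

*In cases I and II, moreover, $\varepsilon^{\alpha_0}\log\tau\to V$ in probability when $Z_0=0$. In case IV,*

$$\lim_{\varepsilon\searrow0}\frac{\log\log T_\varepsilon}{\log(1/\varepsilon)}=\min(\alpha_0,\alpha_1),\qquad\alpha_1:=2\,\frac{\nu c-q}{\nu c+q}. \tag{2.3}$$

The limits depend neither on $D$ nor on the higher order terms of $b$.

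The examples (1.2) have $\nu=2$, with $k=3$ and $k=4$, and they fall under cases I and II. For the first, the operator is a harmonic oscillator and $H_+=p^2/2+p\xi^4-\sqrt{p/2}$. Hence

$$V=2\int_0^{2^{1/3}}\big((2p)^{-1/2}-p/2\big)^{1/4}dp,$$

which is the constant in (1.3).

An example of case IV is $b=(cxy^2-x^5,\;y^3-3x^4y)$ with $1/2<c<2/3$. Its exponent is $2(2c-1)/(2c+1)$, so irrational exponents occur.

### 2.3. A bound for all analytic unstable points

The next statement does not use Assumption 2.1. The fixed point is called *characteristic* if some non-constant orbit tends to it, in forward or backward time, with a limiting direction.

**Theorem 2.3.** *Let $0$ be an isolated, Lyapunov unstable zero of a planar analytic field $b$.*

1. *We have $\log T_\varepsilon=o(1/\varepsilon)$.*
2. *If $0$ is characteristic and $c_0|z|^n\le|b(z)|\le C|z|^m$ near $0$, with integers $n>m\geq1$, then*
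$$\log T_\varepsilon=O\big(\varepsilon^{-2(n-m)/(2n-m+1)}\big).$$
3. *For $b=(x^n-y^2,\;xy)$ with $n\ge4$ even, the bound in (2) is attained:*
$$\log T_\varepsilon\asymp\varepsilon^{-1+3/(2n-1)}.$$

We do not prove that the limit in (2.3) exists for every analytic field, and we do not identify the power of $\varepsilon$ in the polynomial cases of Theorem 2.2.

### 2.4. Plan of the paper and outline of the method

Section 3 collects martingale estimates: subsolutions show that the diffusion can follow a channel, and supersolutions show that it rarely crosses a strip. In Section 4 we build matching sub- and supersolutions at the scale $\ell$ from ground states. In Section 5 we join the scales and prove Theorem 2.2. Section 6 contains the proof of Theorem 2.3.

## 3. Martingale estimates: Channels and walls

### 3.1. Tools for upper bounds

The *cost* of reaching a closed set $E$ from $z$ is $-\log\mathbb E_z\exp(-\varepsilon^2\tau_E)$, where $\tau_E$ is the hitting time of $E\cup D^c$. By the strong Markov property, costs are subadditive under concatenation. A move that succeeds with probability $\pi$ within time $\varepsilon^{-2}$ costs at most $1+\log(1/\pi)$. Note that $\ell^{-k}\log(1/\varepsilon)=o(\varepsilon^{-2})$.

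Suppose that leaving $D$ costs at most $\Gamma$ from every point. Then $\mathbb P_z(\tau\le\varepsilon^{-2}(\Gamma+\log2))\ge e^{-\Gamma}/2$ for all $z$, and iteration gives

$$\log T_\varepsilon\le\Gamma+\log(1+\Gamma)+O(\log(1/\varepsilon)). \tag{3.1}$$

**Lemma 3.1 (Steering).** *Let $dZ=B(Z)dt+\operatorname{diag}(\sigma_1,\sigma_2)dW$, and let $\dot\gamma=B(\gamma)+(g_1,g_2)$ on $[0,t_0]$. With probability at least*

$$\exp\Big(-C\sum_{i=1,2}\Big(1+\frac{t_0\sigma_i^2}{\delta^2}+\frac1{\sigma_i^2}\int_0^{t_0}g_i^2\,dt\Big)\Big),$$

*we have $|Z_t-\gamma_t|\le(|Z_0-\gamma_0|+2\delta)e^{t_0\operatorname{Lip}(B)}$ on $[0,t_0]$. The Lipschitz bound is needed only in this tube.*

*Proof.* By the Cameron–Martin formula, symmetry and the Brownian small ball estimate, the displayed quantity bounds from below the probability that $\sup_t|\sigma_iW^i_t-\int_0^tg_i|\le\delta$ for $i=1,2$. On this event, apply Gronwall's lemma. ∎

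**Lemma 3.2 (Channel).** *Let $\psi$, $0<w\le1$ and $\beta>0$ be smooth functions on $I=[x_0,x_1]$. Put*

$$v=\frac{y-\psi(x)}{w(x)},\qquad\vartheta=\frac{\varepsilon^2}{w^2},\qquad g=\frac\vartheta\beta.$$

*Suppose that, on the channel $\{x\in I,\ |v|\le1\}$,*

$$b_1\ge\beta,\qquad\varepsilon^2|g'|\le\vartheta,\qquad|\partial_xv|\le C/w,\qquad|Lv|\le C\vartheta.$$

*Then, from any point of the channel with $|v|\le1/2$ and $\int_{x_0}^xg\ge1/C$, the end $\{x=x_1,\ |v|\le1\}$ is reached at cost at most $A\int_Ig$, where $A$ depends only on $C$.*

*Proof.* Let $f(v)=N\log(1-v^2)$ and $u=\exp(A\int_{x_0}^xg+f(v))$. Dropping the square $(\partial_x\log u)^2$, we get

$$\frac{Lu}u\ge\frac{A\vartheta}2+f'Lv+\frac\vartheta2\big(f'^2-(1+C^2)|f''|\big).$$

For $|v|\ge1/2$ we have $f'^2\ge N^2(1-v^2)^{-2}$, while $|f'|,|f''|\le4N(1-v^2)^{-2}$. So for large $N$ the last two terms have a non-negative sum there. For $|v|\le1/2$ they are $O(\vartheta)$. Hence $Lu\ge\vartheta u\ge\varepsilon^2u$ if $A$ is large.

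The function $u$ vanishes on the sides of the channel, is at most $1$ at the entrance, and is at most $\exp(A\int_Ig)$ at the end. For large $A$ it is at least $2$ at the starting point. Optional stopping for the submartingale $e^{-\varepsilon^2t}u(Z_t)$ gives the claim. ∎

We will also use this lemma with the direction reversed or the coordinates exchanged.

### 3.2. Tools for lower bounds

Let $\Omega$ be a compact region and $S=\Omega\cap\{0\le\Phi\le1\}$ a strip, with $\Phi$ continuous. A *wall of height* $\Gamma\ge2$ is a smooth positive function $u$ on $S$ such that

$$Lu\le0,\qquad|\nabla\log u|\le\varepsilon^{-C},\qquad u\le\tfrac12\ \text{ on }\{\Phi=0\},\qquad u\ge e^\Gamma\ \text{ on }\{\Phi=1\}.$$

We set $u=0$ where $\Phi<0$.

**Lemma 3.3 (Wall).** *If $\Phi(z)<1$, the probability that the diffusion started at $z$ reaches $\{\Phi=1\}$ by time $t$ without leaving $\Omega$ is at most $2e^{-\Gamma}(u(z)+t\varepsilon^{-2C})$, for small $\varepsilon$.*

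*Proof.* Take $G$ smooth and convex, with $G(u)=0$ for $u\le1$ and $G(u)=u-3/2$ for $u\ge2$. Then $G(u)$ is smooth across $\{\Phi=0\}$, and

$$LG(u)\le\tfrac{\varepsilon^2}2G''(u)|\nabla u|^2\le\varepsilon^{-2C}.$$

Apply Itô's formula and Markov's inequality. ∎

**Lemma 3.4 (Confinement).** *Let $\Omega$ be a compact neighborhood of $0$ and $B$ a Lipschitz field with $B(0)=0$. Let $F\subset\Omega$ be closed and contain no backward half-orbit of $B$ other than $\{0\}$. Consider diffusions whose drifts tend uniformly to $B$, whose starting points tend to $0$, and whose noise intensities are at most $\sigma\to0$.*

*There is $c_0>0$ such that the probability of reaching $\partial\Omega$ before time $e^{c_0/\sigma^2}$, while staying within a given distance $o(1)$ of $F$, tends to $0$.*

*Proof.* We claim that, for some $\delta>0$, the event is eventually impossible if all increments of the noise term over time spans at most $1$ are smaller than $\delta$.

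Otherwise there is a sequence of such paths with $\delta\to0$. Their durations diverge by Gronwall's lemma, because they start near an equilibrium. Shift them so that they end at time $0$. A subsequence then converges locally uniformly to a backward half-orbit in $F$ that ends on $\partial\Omega$, a contradiction.

The probability of an increment larger than $\delta$ before time $t$ is at most $C(1+t)e^{-c_1/\sigma^2}$. Take $c_0<c_1$. ∎

## 4. Schrödinger analysis: The bottleneck

We first record that, for $\nu>1$,

$$b_1(x,y)\sim c\,x^ay^h\quad\text{as } z\to0,\ \ |x|^\nu/|y|\to0,\ \text{ and, if } a=1,\ \ y/x\to0. \tag{4.1}$$

For $a=0$ this follows from the convergence of $b^r$, with $r=|y|^{1/\nu}$. For $a=1$ the same convergence gives $\partial_xb_1\sim cy^h$, and $b_1(0,y)=O(|y|^{h+1})$ by the weights.

In the rest of this section $\nu>1$ and $h$ is even. The function $H_\varsigma$ is a supremum of continuous functions that are convex in $p$. It tends to $+\infty$ as $p\to\infty$, and $p_\varsigma$ is upper semicontinuous.

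If $\varsigma$ is not hard at $\xi$, then $H_\varsigma$ equals $+\infty$ or $p^2/2$, so $p_\varsigma(\xi)=0$. Where $\varsigma$ is hard, $H_\varsigma$ is continuous and $\varsigma P\le C-c_0\eta^h$ locally uniformly in $\xi$. Scaling in $\eta$ then gives

$$H_\varsigma\le p^2/2+Cp-c_1p^{2/(h+2)},$$

which is negative for small $p$. By convexity, $p_\varsigma$ is there the unique positive zero of $H_\varsigma$, and it is continuous. In all cases, $H_\varsigma<0$ for $0<p<p_\varsigma$ and $H_\varsigma>0$ for $p>p_\varsigma$.

Suppose that a half-plane contains a ray on which $\varsigma P>0$. A test function of width proportional to $|\xi|^\nu$, centered on the ray, gives $H_\varsigma\ge c_0p|\xi|^{k+1}-C|\xi|^{-2\nu}$. On that side, therefore,

$$p_\varsigma(\xi)\le C|\xi|^{-k-1-2\nu}. \tag{4.2}$$

**Proposition 4.1.** *Let $\varsigma$ be hard on a compact interval $J$, and let $\delta>0$ be small. Let $\ell\le r\ll s$ and $\kappa=\sigma_2(r)^2$. Let $\bar y\to0$, with $\bar y=o(r)$ if $a=1$. For small $\varepsilon$, the strip $\{x\in rJ,\ |y|\le\bar y\}$ carries a wall of height $\kappa(\int_Jp_\varsigma-\delta)$ against crossing in the direction $\varsigma$.*

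*Proof.* By reflection take $\varsigma=+$. Choose a smooth function $p$ on $J$ with $0<p<p_+$ and $\int_Jp>\int_Jp_+-\delta/2$. Put $U=p^2/2+pP$.

Fix $\xi$. The positive ground state $\varphi_0$ satisfies $\frac12\varphi_0''+U\varphi_0=H\varphi_0$, with $H=H_+(\xi,p(\xi))<0$. Both $\varphi_0$ and $\varphi_0'$ vanish at infinity. Since $U\to-\infty$ as $|\eta|\to\infty$, we have $U+AH\varphi_0\le-1$ on $\mathbb R$ for large $A$. Let $\chi$ be a cutoff with bounded derivatives that equals $1$ on a sufficiently large interval. Then $\varphi=1+A\chi\varphi_0$ satisfies $\frac12\varphi''+U\varphi\le-\frac12$.

This inequality persists, with $-1/4$ on the right, for nearby $\xi$. A partition of unity on $J$ therefore gives a smooth $\varphi(\xi,\eta)\ge1$, equal to $1$ for large $|\eta|$, such that

$$\tfrac12\partial_\eta^2\varphi+U\varphi\le-\tfrac14.$$

Let $S(\xi)=\int_{\min J}^\xi p$ and $u=e^{\kappa S}\varphi/(2\max\varphi)$. Denote by $\mathcal L$ the generator in $r$-coordinates. Since $\sigma_1^2\kappa\le1$ and $\kappa\to\infty$, on every bounded $\eta$-interval we have

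$$\frac{\varphi\,\mathcal Lu}{\kappa u}\le\tfrac12\partial_\eta^2\varphi+U\varphi+o(1)<0.$$

Outside a large fixed interval $\varphi=1$, and (4.1) gives $b_1^r\le-c_0\eta^h$ on the strip. There,

$$\frac{\mathcal Lu}{\kappa u}\le \frac{p^2}2+o(1)-c_0p\,\eta^h<0.$$

The other properties of a wall follow from the formula for $u$. ∎

**Proposition 4.2.** *Let $J$ be any compact interval, $\varsigma$ a sign, and $A,\delta>0$. There is $A'$ with the following property. For small $\varepsilon$, from any point with $x\in\ell J$ and $|y|\le A\ell^\nu$, the end of $\ell J$ in the direction $\varsigma$ is reached, with $|y|\le A'\ell^\nu$, at cost at most $K(\int_Jp_\varsigma+\delta)$.*

*Proof.* Take $\varsigma=+$. Extend $J$ slightly to the left, to an interval $J'$. Choose a smooth $p>p_+$ on $J'$ with $\int_{J'}p<\int_Jp_++\delta/2$, and put $U=p^2/2+pP$.

By compactness, there are $A'>A$ and $c_0>0$ such that the top Dirichlet eigenvalue of $\frac12\partial_\eta^2+U$ on $[-A',A']$ exceeds $c_0$ for all $\xi\in J'$. Let $\varphi(\xi,\cdot)$ be the positive normalized eigenfunction. It is smooth in both variables and has simple zeros at $\pm A'$. Hence $\partial_\xi\varphi/\varphi$, $\partial^2_\xi\varphi/\varphi$ and $\partial^2_\eta\varphi/\varphi$ are bounded.

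Let $u=e^{KS}\varphi^{1+\iota}$, with $S'=p$ and $\iota>0$ small. In $\ell$-coordinates $\sigma_1^2=1/K$ and $\sigma_2^2=K$, so

$$\frac{\mathcal Lu}u\ge K\big(c_0-C\iota-o(1)\big)+\frac{K\iota}2\Big(\frac{\partial_\eta\varphi}\varphi\Big)^2-C\Big|\frac{\partial_\eta\varphi}\varphi\Big|\ge\frac{c_0K}2.$$

In particular $Lu\ge\varepsilon^2u$. The function $u$ vanishes at $\eta=\pm A'$. For large $K$, its value at the starting point is at least twice its maximum over the left end of $J'$. We conclude by optional stopping, as in Lemma 3.2. ∎

## 5. Joining the scales: The quasi-homogeneous case

Assumption 2.1 is in force, and $D\subset\{\|z\|<r_0\}$ with $r_0$ small. A move is *cheap* if it costs $O(\log(1/\varepsilon))$. A point is in the *core* if $\|z\|=O(s)$. When $a=1$, it is in the *inner core* if $|z|=O(s^\nu)$. The implied constants may increase during the finitely many moves that we concatenate.

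### 5.1. Outside the core

**Lemma 5.1.**

1. *From every point of $D$, the core is reached cheaply.*
2. *Suppose that there is no ray, or that $z$ lies in a narrow cone around an attracting outgoing ray. If $\|z\|/s$ is large enough, $D$ is left cheaply from $z$.*
3. *Suppose that there are rays. A backward half-orbit of $b$ in $\{0<\|z\|\le r_0\}$ tends to $0$, and its angle $\theta$ tends to that of an outgoing ray. The same holds for bounded non-zero backward half-orbits of $(P,Q)$.*

*Proof.* Run the diffusion in steps. A step from $z$ lasts the time that the orbit of $(P,Q)$ from $z$ needs to accumulate $\int\|\cdot\|^kdt=1$. Along that orbit, $(\log r,\theta)$ moves by the time-one map of the field $(R,\Theta)$.

Fix a small $\delta$. If $M_0$ is large, $r_0$ is small and $M_0s\le\|z\|\le r_0$, then both the noise and the error in the drift are small in $\|z\|$-coordinates. So each step reproduces the time-one map up to $\delta$ with probability at least $1/2$.

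The zeros of $\Theta$ are simple. A sequence with such errors therefore spends an initial stretch, possibly empty, near a repelling ray, then boundedly many steps away from the rays, and the rest near an attracting ray. Near a ray, $\log r$ moves monotonically by at least a fixed amount per step. If there is no ray, $\log r$ gains at least $1$ in every block of $N$ steps, for some fixed $N$.

Thus $r$ leaves $[M_0s,r_0]$ within $O(\log(1/\varepsilon))$ steps, and it leaves upward in the situation of (2). This proves (1) and (2).

The same description applies to backward orbits. Their final ray must be outgoing, since $r$ stays bounded. Then $r\to0$, the errors vanish, and $\theta$ converges. ∎

### 5.2. Six moves

**(M1) Vertical sweep.** *In $r$-coordinates, with $\ell\le r\le s$, a bounded continuous graph over the $\xi$-axis is reached from a bounded set at cost $O(1)$, with $\xi$ changing by less than any given constant.*

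Measure time in units of $\sigma_2^{-2}\le1$. Apply Lemma 3.1 to a path of short duration along which $\eta$ sweeps a large interval and $g_1=0$.

**(M2) Horizontal transport.** *Let $\nu>1$, fix $M$, and take $A$ and then $A'$ large. Consider the band*

$$|y\mp As^\nu|\le s^\nu,\qquad|x|\le2Ms,\qquad\text{and, if } a=1,\quad|x|\ge A's^\nu.$$

*Start on its middle line with $|x|\le Ms$ and, if $a=1$, $|x|\geq2A's^\nu$. Then the band can be followed cheaply, as far as it extends, in the direction $\operatorname{sign}(c\,x^a(\pm1)^h)$.*

By (4.1), Lemma 3.2 applies with $w=s^\nu$, $\vartheta=s^k$ and $\beta=c_0|x|^as^{\nu h}$. Indeed, $Lv=b_2/w=O(s^k)$. For $a=0$ we have $g=1/(c_0s)$. For $a=1$ we have $g=1/(c_0|x|)$, and $\varepsilon^2|g'|=s^{k+2\nu}/(c_0x^2)\le\vartheta$.

**(M3) Inside the inner core.** *If $a=1$, then within the inner core the axis $\{y=0\}$, or any disc of radius comparable to $s^\nu$, is reached at cost $O(1)$. If $\nu=1$, the same holds in the core.*

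For $a=1$ the weights give

$$b=y^h(cx+c'y,\;qy)+O(|z|^{h+2}) \tag{5.1}$$

for some $c'$. In the variable $z/s^\nu$, with time unit $s^{-k}$, the noise is standard and the drift is locally bounded in $C^1$. This is also true if $\nu=1$. Apply Lemma 3.1.

**(M4) Along a ray, below the scale $s$.** *Let $\nu>1$ and $\ell\le r\le s$. A ray in an open half-plane can be followed in the direction of the flow, between $|x|=r$ and $|x|=Ms$, at cost at most $C_M\,\sigma_2(r)^2$.*

Use Lemma 3.2 on $r/2\le|x|\le2Ms$. Take for $\psi$ the ray, $w=\delta|x|^\nu$ with $\delta$ small, and $\beta=c_0|x|^{k+1}$. Then

$$\partial_xv=O(1/|x|),\qquad Lv=O(|x|^k+\varepsilon^2/x^2)=O(\vartheta),\qquad\varepsilon^2|g'|/\vartheta=O(\sigma_1(|x|)^2)=o(1).$$

Moreover $g\asymp\sigma_2(|x|)^2/|x|$, which integrates to the stated cost.

**(M5) Exit through a half-plane.** *If $\{\pm x>0\}$ is not blind and $M$ is large, then $D$ is left cheaply from the points of the core with $\pm x\ge Ms$.*

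Take the sign $+$ and a narrow cone around an outgoing ray. The flow of $b$ enters this cone through both sides or leaves it through both sides. Follow an orbit forward from the scale $s$ in the first case, and backward from the scale $Cr_0$ in the second. This gives an orbit $y=\psi(x)$ that stays in the cone for $s\le x\le r_0$.

Since $\psi'=b_2/b_1$, scaling gives $\psi'=O(x^{\nu-1})$ and $\psi''=O(x^{\nu-2})$. Use Lemma 3.2 on $[Ms/2,r_0]$, with

$$w=\varepsilon x^{-k/2}=\sigma_2(x)x^\nu,\qquad\vartheta=x^k,\qquad\beta=c_0x^{k+1},\qquad g=1/(c_0x).$$

The function $b_2-\psi'b_1$ vanishes on the orbit, and its $y$-derivative is $O(x^k)$. Hence $b\cdot\nabla v=O(x^k)$. Also $\partial_xv=O(1/w)$ and $\Delta v=O(w^{-2})$. Finally, $\varepsilon^2|g'|/\vartheta=\sigma_1(x)^2/c_0\le1$ for large $M$. The channel is entered by (M1).

**(M6) Exit along the vertical axis.** *If $a=1$ and a vertical half-axis is outgoing, then $D$ is left cheaply from the inner core.*

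Suppose that it is the upper half-axis. By (5.1), the slope $\omega=x/y$ satisfies

$$y\,\frac{d\omega}{dy}=\Big(\frac cq-1\Big)\omega+\frac{c'}q+O(y)$$

on bounded sets of slopes. Since $c\ne q$, the cone argument of (M5) gives an orbit $x=\psi(y)$, for $s^\nu\le y\le r_0^\nu$, with $\psi=O(y)$, $\psi'=O(1)$ and $\psi''=O(1/y)$. Repeat the computation of (M5) with the coordinates exchanged and $(\nu,k)$ replaced by $(1,h)$. The channel starts at a large multiple of $s^\nu$, where its width is comparable to $s^\nu$. It is entered by (M3).

For $a=1$, moves (M1)–(M3) have two consequences that we will use repeatedly.

* **(In)** If $c<0$ or $h$ is odd, the inner core is reached cheaply from the core.
* **(Out)** If $c>0$, the set $\{|x|=Ms\}$ is reached cheaply within the core, for any large $M$. From the inner core, the side can be chosen.

### 5.3. Proof of Theorem 2.2: The polynomial cases

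Leaving the unit disc in $s$-coordinates from the origin takes a time of order at least $1$. Hence $T_\varepsilon\ge c_0s^{-k}$. By (3.1) and Lemma 5.1(1), it remains to leave $D$ cheaply from the core.

If there is no ray, use (M1) and Lemma 5.1(2). Otherwise there is an outgoing ray, and the possibilities outside cases I–IV are the following.

* $\nu=1$. Rotate so that this ray is not vertical, and use (M3) and (M5).
* $a=0$, and either $h$ is odd or $\{cx>0\}$ is not blind. Then (M1) and (M2) lead to a side that is not blind, and (M5) applies.
* $a=1$, and either $h$ is odd or $c<0<q$. A vertical half-axis is outgoing. Use (In) and (M6).
* $a=1$, $h$ is even, $c>0$, and neither side is blind. Use (Out) and (M5).
* $a=1$, $h$ is even, and $0<\nu c<q$. The vertical half-axes are outgoing and attracting, because $\Theta'=(\nu c-q)/\nu$ there. Use (M1) and Lemma 5.1(2).

The equality $\nu c=q$ is excluded, since the zeros of $\Theta$ are simple. ∎

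### 5.4. Proof of Theorem 2.2: Cases I–III

In cases I, III and IV, a blind side contains an incoming ray. Indeed, in case I the function $\Theta$ has opposite signs at the two vertical directions. In cases III and IV both vertical half-axes are repelling rays, so another ray lies between them on each side.

In cases I–III no vertical half-axis is an outgoing ray, so some side is not blind. Each side that enters the formula for $V$ thus contains a ray on which the flow goes in the hard direction. By (4.2), $0<V<\infty$.

By reflection we may assume that $\{x<0\}$ is blind in cases I and III. In case II we may assume that $\{x>0\}$ is not blind and that $V=V_+$.

*Upper bound.* First reach the core. Fix $M$ large, and then $N$ large. Use the following routes, inserting (M1) wherever a channel has to be entered.

* **I.** Go to $x=-Ms$ by (M2), to $x=-N\ell$ by (M4), to $x=N\ell$ by Proposition 4.2, and to $x=Ms$ by (M4). Exit by (M5).
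* **II.** Reach $\{y=0\}$ in the inner core by (In) and (M3). Since $s^\nu=K^{1/(h+2)-1}\ell=o(\ell)$, Proposition 4.2 applies with $J=[-1,N]$; note that $p_+=0$ on $[-1,0]$. Continue by (M4) and (M5).
* **III.** Use (Out). On the right side, exit by (M5). On the left side, go to $x=-N\ell$ by (M4) and to $x=0$ by Proposition 4.2. This point is in the inner core, so we can choose the right side in (Out) and exit by (M5).

Each route costs at most $K(V+\delta+CN^{-k-2\nu})+O(\log(1/\varepsilon))$, with $C$ independent of $N$. By (3.1), $\limsup K^{-1}\log T_\varepsilon\le V$.

*Lower bound.* Define $r$ by $\sigma_2(r)=1/K$. Since $k+1\ge\nu h\ge2\nu$, we have $\alpha_0<2/3$. Hence $s\ll r\ll1$. If $a=1$, then also

$$r^\nu=K^{3/(h+2)-1}\ell=o(\ell).$$

So Proposition 4.1, at the scale $\ell$, provides walls across $\Omega=\{\|z\|\le r\}\subset D$. We place them as follows.

| Case | Start | Walls, in $\ell$-coordinates | $F$ |
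|---|---|---|---|
| I | $0$ | $[-N,N]$, against motion to the right | $\{x\le0\}$ |
| II | $0$ | $\pm[1/N,N]$ on each side that is not blind, against outward motion | $\{x=0\}$ and the blind side, if any |
| III | $(-s,0)$ | $[-N,-1/N]$, against motion to the right | $\{x\le0\}$ |

For $N$ large, each wall has height at least $K(V-\delta)$. In cases II and III we have $u=0$ at the starting point. In case I the construction gives $u(0)\le e^{KV_-}$, and $V_-<V-\delta$ for small $\delta$. By Lemma 3.3, with probability tending to one, no wall is crossed inside $\Omega$ before time $e^{K(V-2\delta)}$.

Until a wall is crossed, the diffusion stays within distance $N\ell/r=o(1)$ of $F$ in $r$-coordinates. The set $F$ contains no outgoing ray. By Lemma 5.1(3), Lemma 3.4 applies in these coordinates with $B=(P,Q)$ and $\sigma=1/K$. So leaving $\Omega$ without crossing a wall takes time at least $e^{c_0K^2}$, with probability tending to one.

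Therefore $\mathbb P(\tau>e^{K(V-2\delta)})\to1$, which proves (2.2). Together with the upper bound and Markov's inequality, it also proves the convergence in probability. ∎

### 5.5. Proof of Theorem 2.2: Case IV

For $0<\alpha<\alpha_0$, set

$$\kappa=\varepsilon^{-\alpha},\qquad\gamma=\frac{2+\alpha}{\nu(2-\alpha)},\qquad y_\kappa=(\kappa\varepsilon^2)^{1/(h+2)},\qquad x_\kappa=y_\kappa^\gamma.$$

Then $1/\nu<\gamma<1$, $\sigma_2(x_\kappa)^2=\kappa$ and $\ell\ll x_\kappa\ll s$. Moreover, $\gamma$ increases with $\alpha$, and the value $c/q$ corresponds to $\alpha=\alpha_1$.

We use the coordinates $(\xi,\eta)=(x/\rho^\gamma,y/\rho)$, with time unit $\rho^{-h}$. Because $1/\nu<\gamma<1$, inspection of the monomials shows that the drift is

$$(c\,\xi\eta^h,\;q\eta^{h+1})+O(\rho^\iota) \tag{5.2}$$

in $C^1$ on compact sets, for some $\iota>0$. The vertical noise intensity is $\kappa^{-1/2}(y_\kappa/\rho)^{1+h/2}$, and the horizontal one is smaller. Put $v=x/|y|^\gamma$.

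*Upper bound.* Follow the route of case III. It leads either to an exit or, at cost $O(K)$, to the inner core, where (M6) applies. Hence $\log T_\varepsilon=O(\varepsilon^{-\alpha_0})$.

If $\alpha_1<\alpha_0$, take $\alpha=\alpha_1$ and stop the inward move (M4) at $|x|=x_\kappa$. Apply Lemma 3.1 in the coordinates (5.2), with $\rho=y_\kappa$, with $g_1=0$ and with a short duration. This brings the diffusion to a point with $y\ge y_\kappa$ and $|v|\le2$, at cost $O(\kappa)$.

Now $v$ is a first integral of the limit field in (5.2). From a point with $y=\rho$ and $|v|\le3$, run for the time that this field needs to double $\eta$. With probability at least $1/2$, the coordinate $y$ grows by a factor of at least $3/2$, and $v$ changes by at most $C(\rho^\iota+\kappa^{-1/2}y_\kappa/\rho)$. These errors add up to less than $1$ when $r_0$ and $\varepsilon$ are small. So the rest of the exit is cheap, and $\log T_\varepsilon=O(\varepsilon^{-\alpha_1})$.

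*Lower bound.* Let $\alpha<\min(\alpha_0,\alpha_1)$, so that $\gamma<c/q$. We may assume that $\{x>0\}$ is blind. For a small fixed $r_1$, start at $(s,0)$ in

$$\Omega=\{\|z\|\le r_1,\ x\ge\max(x_\kappa,|y|^\gamma)\}\subset D.$$

We treat the three parts of its boundary in turn.

On the strip $x_\kappa\le x\le2x_\kappa$ in $\Omega$ we have $|y|\le Cy_\kappa=o(x_\kappa)$. Proposition 4.1 gives a wall of height $c_0\kappa$ against motion to the left.

On the strip $1\le v\le2$ in $\Omega$ we have $|y|\ge y_\kappa/C$. By (5.2), $b\cdot\nabla v\ge c_1y^h$ there, while

$$\varepsilon^2(|\nabla v|^2+|\Delta v|)\le C\varepsilon^2/y^2\le Cy^h/\kappa.$$

Thus $u=\frac12\exp(c_2\kappa(2-v))$ is a wall of height $c_2\kappa/2$, if $c_2$ is small.

Finally, let $F=\{\|z\|\le r_1,\ x\ge|y|^\gamma\}$. By Lemma 5.1(3), a non-zero backward half-orbit of $b$ in $F$ would tend to $0$ along a vertical ray, with $y/x\to0$. By (4.1) and $b_2\sim qy^{h+1}$, it would satisfy $x=|y|^{c/q+o(1)}$. This is impossible in $F$. So Lemma 3.4 applies with $B=b$ and $\sigma=\varepsilon$.

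Lemmas 3.3 and 3.4 now give $\log T_\varepsilon\ge c_3\varepsilon^{-\alpha}$. This proves (2.3) and completes the proof of Theorem 2.2. ∎

## 6. Escape paths: The general analytic case

We use the classical alternative for planar analytic fields [10, §9]: an isolated zero is either characteristic or *monodromic*. In the second case there is an analytic arc issuing from $0$, transversal to $b$ away from $0$, on which the first return map is defined near $0$. The orbit pieces between consecutive returns fill a punctured neighborhood of $0$, and they shrink to $0$ with their starting points.

### 6.1. From paths to probabilities

Suppose that $|b|\le C|z|^m$, and put $r_\varepsilon=\varepsilon^{2/(m+1)}$ and $\lambda(z)=(|z|+r_\varepsilon)^{m-1}$. Then $|Db|\le C\lambda$. The choice $m=1$, $\lambda=1$ is always allowed.

**Lemma 6.1.** *Let $\gamma$ be a Lipschitz path on $[0,t_1]$ that starts at $z\in D$ and ends at a distance from $D$ that is bounded below. If $|\dot\gamma-b(\gamma)|\le C\varepsilon\sqrt{\lambda(\gamma)}$, then*

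$$\mathbb P_z(\tau\le t_1)\ge\exp\Big(-C'\int_0^{t_1}\lambda(\gamma_t)\,dt\Big).$$

*Proof.* The integral is bounded below, since $\gamma$ travels a fixed distance outside $D$. Cut $[0,t_1]$ into intervals on each of which $\int\lambda\,dt$ is comparable to a small constant. Since $|\dot\gamma|\le C\lambda(\gamma)(|\gamma|+r_\varepsilon)$, the function $\lambda(\gamma)$ varies by a bounded factor on each interval.

Use the time unit $1/\lambda$ and the length unit $\varepsilon/\sqrt\lambda$. The noise is then standard, and both the Lipschitz constant and $\dot\gamma-b(\gamma)$ are bounded. Suppose that $|Z-\gamma|\le\varepsilon/\sqrt{\lambda(\gamma)}$ at the start of an interval. Add to $\gamma$ a correction that decreases linearly from this initial error to zero, and apply Lemma 3.1. The same inequality then holds at the end of the interval with probability bounded below. Multiply over the intervals. ∎

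If such paths exist from every $z$, with uniform bounds, the Markov property gives

$$\log T_\varepsilon\le\sup_z\log t_1+C'\sup_z\int_0^{t_1}\lambda(\gamma_t)\,dt. \tag{6.1}$$

### 6.2. Proof of Theorem 2.3(1) and (2): Characteristic points

Choose a closed disc $D'$ centered at $0$ with three properties: it contains no other zero, a characteristic orbit joins $0$ to $\partial D'$, and orbits starting arbitrarily near $0$ leave $D'$. Let $D$ lie in the disc of half the radius.

We claim that *every orbit segment in $D'$ has length at most $C\rho$ inside $\{|z|\le\rho\}$, for every $\rho$.*

Lift the segment to the universal cover of $D'\setminus\{0\}$. It cannot cross the lifts of the characteristic orbit, so its polar angle ranges over an interval of bounded length. The cover is simply connected and contains no zero. By the Poincaré–Bendixson theorem, the segment therefore meets each transversal arc in the cover at most once.

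A chord of $D'$ that is not invariant is cut by its tangency points into a bounded number of transversal arcs. This follows from Gabrielov's theorem, by which the fibers of a relatively compact subanalytic family have a bounded number of connected components [4]. Hence the segment meets almost every line a bounded number of times, and Crofton's formula gives the claim.

In particular, the forward orbit of $z\in D$ either leaves $D'$ or tends to $0$. In the second case, continue it by a straight segment of length at most $\varepsilon$ from $0$ to a point whose orbit leaves $D'$, and then by that orbit. Traverse the resulting curve at speed $|b|+\varepsilon\sqrt\lambda$. Lemma 6.1 applies, and

$$\int\lambda\,dt=\int\frac{\lambda\,|dz|}{|b|+\varepsilon\sqrt\lambda}.$$

With $\lambda=1$, this is at most $C\rho/\varepsilon+C_\rho$ for every fixed $\rho>0$. By (6.1), this proves (1) for characteristic points.

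Under the hypothesis of (2), the disc of radius $r_\varepsilon$ contributes $O(1)$. A dyadic annulus of radius $\rho\ge r_\varepsilon$ contributes at most

$$C\min\big(\rho^{m-n},\ \rho^{(m+1)/2}/\varepsilon\big).$$

The sum is $O(\varepsilon^{-2(n-m)/(2n-m+1)})$, and $t_1=O(\varepsilon^{-2})$. This proves (2). ∎

### 6.3. Proof of Theorem 2.3(1): Monodromic points

Here orbits may have infinite length, so we have to cut across them.

Let $\zeta\mapsto\Sigma(\zeta)$ be the transversal arc, with $\Sigma(0)=0$, and let $\Pi$ be the return map. Instability forces $\Pi(\zeta)>\zeta$ for all small $\zeta>0$. Define $f=\zeta$ on the orbit piece from $\Sigma(\zeta)$, included, to $\Sigma(\Pi(\zeta))$, excluded, and set $f(0)=0$.

The function $f$ is upper semicontinuous. Off the arc it is a smooth first integral with non-zero gradient, and it extends smoothly to each side of the arc away from $0$. We take $D$ relatively compact in $\{f<\zeta_0\}$, with $\zeta_0$ small. Define the continuous functions

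$$G(\zeta)=|\Sigma'(\zeta)|+\max\frac1{|\nabla f|},\qquad\Psi(\zeta)=\int_0^\zeta G,$$

where the maximum is over the closed orbit piece with label $\zeta$.

*Step 1: $\Psi$ is finite.* Put $e=b/|b|$. The field $|\nabla f|\,e$ is a rotated gradient, so it is divergence free. Thus $e\cdot\nabla\log|\nabla f|=-\operatorname{div}e$.

If $\operatorname{div}e\equiv0$, the maximum in $G$ is attained at an endpoint. Otherwise it is attained at an endpoint or on the set

$$\mathcal C=\{|b|^2\operatorname{div}b-b\cdot(Db)b=0\}.$$

This is the zero set of a non-zero analytic function, so it has finite length near $0$.

At the two endpoints, $1/|\nabla f|$ is at most $|\Sigma'|$ and $|(\Sigma\circ\Pi)'|$ respectively, and both are integrable. For the interior points, the area formula on $\mathcal C$ gives

$$\int\sum_{z\in\mathcal C,\ f(z)=\zeta}\frac{1}{|\nabla f(z)|}\,d\zeta\le\operatorname{length}(\mathcal C).$$

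Hence $\Psi$ is finite, and $\Psi(\zeta)\to0$ as $\zeta\searrow0$.

*Step 2: local progress.* Call a path *admissible* if $|\dot\gamma-b(\gamma)|\le2\varepsilon$. From every $z\ne0$ there is a short admissible path along which $\Psi\circ f$ increases at rate at least $\varepsilon/2$. To see this, let $e^\perp=\nabla f/|\nabla f|$, computed on the forward side if $z$ is on the arc, and consider the velocities

$$w_\mu=(|b|+\varepsilon)e+\mu\varepsilon e^\perp,\qquad0\le\mu\le1.$$

If $z$ is off the arc, or if $w_1$ points strictly to its forward side, move with velocity $w_1$. Then $f$ increases at the initial rate $\varepsilon|\nabla f|\ge\varepsilon/G$.

Otherwise, since $w_0$ points strictly forward, some $w_\mu$ with $\mu>0$ is tangent to the arc. It points toward increasing $\zeta$. Move along the arc with the speed $|w_\mu|\ge\varepsilon$. Then $f$ increases at rate at least $\varepsilon/|\Sigma'|\ge\varepsilon/G$.

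In both cases $|w_\mu-b|\le\sqrt2\,\varepsilon$ at $z$, so the path is admissible for a short time.

*Step 3: conclusion.* Fix a small $\zeta_1<\zeta_0$ and a point $z\ne0$ with $f(z)<\zeta_1$. Suppose that no admissible path from $z$ leaves $\{f<\zeta_1\}$ by time $t_*=1+2\Psi(\zeta_1)/\varepsilon$.

Consider the times $t\le t_*$ for which some admissible path from $z$ satisfies $\Psi(f(\gamma_t))\ge\varepsilon t/2$. This set contains $0$ and lies in $[0,t_*-1]$. It is closed, by the Arzelà–Ascoli theorem and the upper semicontinuity of $f$. By Step 2 it has no largest element, a contradiction.

So $\{f<\zeta_1\}$ is left by time $t_*$. Since $\Pi(\zeta)>\zeta$ on $[\zeta_1,\zeta_0]$, the flow then leaves $\{f<\zeta_0\}$ in a time bounded in terms of $\zeta_1$. The starting point $0$ can be ignored, by continuity of $z\mapsto\mathbb E_z[\tau]$. By (6.1) with $\lambda=1$,

$$\limsup_{\varepsilon\searrow0}\varepsilon\log T_\varepsilon\le C\Psi(\zeta_1).$$

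Let $\zeta_1\searrow0$. ∎

### 6.4. Proof of Theorem 2.3(3)

For $b=(x^n-y^2,xy)$ we have

$$xb_1+yb_2=x^{n+1},\qquad x^{n-1}b_2-yb_1=y^3.$$

Hence $|b|\ge c_0|z|^n$ near $0$. The positive $x$-axis is a characteristic orbit that leaves the origin, so (2) with $m=2$ gives the upper bound.

For the lower bound, define $x_*$ by $x_*^{n-1/2}=\varepsilon$. The function $\varphi(t)=(1+t^2)^{-1/2}$ satisfies

$$\tfrac12\varphi''+t\varphi'=-\frac{1/2+t^4}{(1+t^2)^2}\,\varphi\le-\tfrac13\varphi.$$

On the strip $x_*\le x\le2x_*$, set

$$u=\tfrac12\exp\big(c_1x_*^{1-n}(x-x_*)\big)\,\varphi\big(y\sqrt{x_*}/\varepsilon\big).$$

Since $t\varphi'\le0$, we have, for small $c_1$,

$$Lu/u\le x_*\big(c_1^2/2+2^nc_1-1/3\big)\le0.$$

On a small fixed disc $\Omega\subset D$ the factor $\varphi$ is at least $\varepsilon$. So $u$ is a wall of height $c_1x_*^{2-n}-O(\log(1/\varepsilon))$.

Next let $F=\Omega\cap\{x\le0\}$. On $F$ we have $\frac{d}{dt}|z|^2=2x^{n+1}\le0$. The limit set of a non-zero backward half-orbit in $F$ would therefore be an invariant subset of $\{x=0\}\setminus\{0\}$. There is no such set, because $\dot x=-y^2\neq0$ there. So Lemma 3.4 applies with $B=b$ and $\sigma=\varepsilon$.

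For the diffusion started at $0$, Lemmas 3.3 and 3.4 give

$$\log T_\varepsilon\ge c_2x_*^{2-n}=c_2\,\varepsilon^{-1+3/(2n-1)}.\qquad∎$$

## References

[1] Athreya, A., Kolba, T. and Mattingly, J.C. Propagating Lyapunov functions to prove noise-induced stabilization. arXiv:1111.1755.

[2] Bakhtin, Y. (2008). Exit asymptotics for small diffusion about an unstable equilibrium. *Stochastic Process. Appl.* **118** 839–851.

[3] Berglund, N. and Gentz, B. The Eyring–Kramers law for potentials with nonquadratic saddles. arXiv:0807.1681.

[4] Bierstone, E. and Milman, P.D. (1988). Semianalytic and subanalytic sets. *Publ. Math. IHÉS* **67** 5–42.

[5] D'Acunto, D. and Kurdyka, K. (2006). Bounds for gradient trajectories and geodesic diameter of real algebraic sets. *Bull. London Math. Soc.* **38** 951–965.

[6] Devinatz, A., Ellis, R. and Friedman, A. (1974). The asymptotic behavior of the first real eigenvalue of second order elliptic operators with a small parameter in the highest derivatives, II. *Indiana Univ. Math. J.* **23** 991–1011.

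[7] Freidlin, M.I. and Wentzell, A.D. (2012). *Random Perturbations of Dynamical Systems*, 3rd ed. Springer.

[8] Giacomin, G. and Merle, M. (2015). Weak noise and non-hyperbolic unstable fixed points: Sharp estimates on transit and exit times. *Bernoulli* **21** 2242–2288.

[9] Herzog, D.P. and Mattingly, J.C. Noise-induced stabilization of planar flows I. arXiv:1404.0957.

[10] Ilyashenko, Y. and Yakovenko, S. (2008). *Lectures on Analytic Differential Equations*. Amer. Math. Soc.

[11] Kifer, Y. (1981). The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point. *Israel J. Math.* **40** 74–96.

[12] Lifshits, M. and Shi, Z. (2002). The first exit time of Brownian motion from a parabolic domain. *Bernoulli* **8** 745–765.

[13] Liu, S., Lou, Y. and Zhou, M. Principal eigenvalue for some elliptic operators with large drift: Neumann boundary conditions. arXiv:2405.09031.
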